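\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Pn}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Not}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\title{Ascending chains of limit $F$-signatures}
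\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ascending chain condition fails for the limit $F$-signatures of complex klt singularities, although it holds for their local volumes. In every dimension $d\geq 6$, we construct isolated hypersurface singularities $Y_1,Y_2,\dots$ such that, for all large $p$, the $F$-signature of the general reduction of $Y_{i+1}$ modulo $p$ exceeds that of $Y_i$ by a positive constant independent of $p$. For the upper limit of the $F$-signatures, we also obtain chains defined by equations with integer coefficients. The examples come from jumps of the volume function on blow-ups of the plane at ten points of a nodal cubic.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite local domain of dimension $d$ and characteristic $p>0$, with perfect residue field. If $a_e$ denotes the largest rank of a free summand of $F^e_*R$, then the $F$-signature of $R$ is $s(R)=\lim_{e\to\infty}a_e/p^{ed}$ \cite{HL02,Tuc12}. It is positive exactly when $R$ is strongly $F$-regular \cite{AL03}, and it is often compared with the local volume of a complex klt singularity. One of the main structural results about local volumes is that, in a fixed dimension, they accumulate only at zero and hence satisfy the ascending chain condition (ACC) \cite{XZ24,HLQ24}.

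In a fixed characteristic, the $F$-signature does not share this property. Polstra and Smirnov \cite{PS20} predicted the existence of infinite ascending chains, and Adams, Sandstrom and Simpson \cite{ASS26} proposed one in characteristic two. Truong and Yen \cite{TY26} recently confirmed this chain. They also produced chains in every characteristic and every dimension at least three, using the hypersurfaces $uv=f(x,y)$ with $f$ a squarefree form of fixed degree. However, these chains lie in intervals whose lengths tend to zero as $p\to\infty$, by Monsky's bound on syzygy gaps (see \cite{Can12}). This leaves open whether the ACC is restored in the limit, which is where the $F$-signature becomes an invariant of complex singularities. We show that it is not.

\subsection{Ascending chains in characteristic zero}
Let $X$ be a complex klt singularity, and fix a model of $X$ over a finitely generated $\ZZ$-algebra $A\subset\CC$. We use the following invariants (cf.\ \cite{LP26,Cas26}).

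\begin{dfn}\label{dfn:limit}
For $p\gg0$, let $s_p(X)$ be the supremum of the $F$-signatures of the reductions of $X$ at the closed points of $\Spec A$ of characteristic $p$. The \emph{lower} and \emph{upper limit $F$-signatures} of $X$ are
\[ s^-(X):=\liminf_{p\to\infty}s_p(X),\qquad s^+(X):=\limsup_{p\to\infty}s_p(X). \]
\end{dfn}

The positivity of these numbers, asked for in \cite{CRST18}, has been proved in \cite{LuP26,AA26}. They are known to coincide for some classes of singularities, such as diagonal hypersurfaces \cite{CSTZ24}, but not in general. Our first theorem applies to both.

\begin{thmA}[Theorem \ref{thm:chain}]
For every $d\geq6$, there are $d$-dimensional isolated klt hypersurface singularities $Y_1,Y_2,\dots$ over $\CC$ and constants $\varepsilon_i>0$ such that, for each $i$,
\[ s_p(Y_i)+\varepsilon_i\leq s_p(Y_{i+1})\qquad\text{for all }p\gg0. \]
In particular, neither $s^-$ nor $s^+$ satisfies the ACC in dimension $d$.
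\end{thmA}

\subsection{Equations with integer coefficients}
The equations in Theorem A have transcendental coefficients. A hypersurface with integer coefficients has just one reduction for each prime, so that no supremum is involved in Definition \ref{dfn:limit}. Chains exist in this setting too.

\begin{thmB}[Theorem \ref{thm:rational}]
For every $d\geq6$, there are $d$-dimensional isolated klt hypersurface singularities $Y'_1,Y'_2,\dots$, defined by polynomials with integer coefficients, such that
\[ s^+(Y'_1)<s^+(Y'_2)<\cdots. \]
\end{thmB}

We do not prove that $s^-=s^+$ for any of these examples. In dimension two the ACC holds, since a quotient singularity by a small group $G$ has $F$-signature $1/|G|$ for $p\nmid|G|$ \cite{WY04}. Dimensions three, four and five are not decided by our method.

\subsection{Variation in a family}
Both theorems are deduced from the behavior of a single family. Below, the degree of a subtorus of $\GG_m^{10}$ means the degree of its closure in $\mathbb{A}^{10}$.

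\begin{thmC}[Theorem \ref{thm:family}]
There is a family of six-dimensional klt singularities $uv=g_t(x_0,x_1,y_0,y_1,y_2)$ over a dense open subset of $\GG_m^{10}$, a sequence of codimension one subtori $V_N$ with $\deg V_N\to\infty$, and positive constants $C$ and $c_N$, with the following property. If $X_\infty$ is the very general member and $X_N$ is the very general member over $V_N$, then for each $N$,
\[ c_N\leq s_p(X_\infty)-s_p(X_N)\leq\frac{C}{\sqrt{\deg V_N}}\qquad\text{for all }p\gg0. \]
\end{thmC}

The form $g_t$ defines a birational image in $\PP^1\times\PP^2$ of the plane blown up at ten points of a nodal cubic. Over $V_N$, a class of self-intersection $-2$ and of large degree becomes effective, and this raises the volumes of certain line bundles. The proof then has three steps:
\begin{itemize}
\item Sections of these line bundles form graded pieces of the kernel of $g_t$ on the polynomial ring modulo the $p$-th powers of the variables. So this kernel is larger over $V_N$.
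\item Few Jordan blocks of $g_t$ are short. So a larger kernel forces a smaller $F$-signature, by an amount that does not depend on $p$.
\item A drop of the $F$-signature makes certain minors vanish to high order. So the drop along a divisor of large degree is small.
\end{itemize}

The use of infinitely many $(-2)$-classes on ten-point blow-ups, approaching an irrational ray, is due to Lesieutre \cite{Les14}, who showed in this way that nefness of $\mathbb{R}$-divisors is not an open condition. Brenner \cite{Bre13} used asymptotic cohomology of line bundles to construct irrational Hilbert--Kunz multiplicities. The passage from $g$ to $uv-g$ goes back to Monsky \cite{Mon08} and is also the basis of \cite{ASS26,TY26}. The third step should be compared with \cite[Theorem 2.3]{TY26}, where degrees of minors give a bound that depends on $p$. Keeping track of their multiplicities is what removes this dependence.

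\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts about the hypersurfaces $uv=g$ and about anticanonical rational surfaces. The estimates that are uniform in $p$ are proved in Section \ref{sec:uniform}. We construct the family and prove Theorem C in Section \ref{sec:family}, and we deduce Theorems A and B in Section \ref{sec:chains}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field, $\ell$ denotes length, and $q$ is a power of the prime $p$. Fibers of families are always geometric fibers.

\subsection{The $F$-signature of $uv=g$}
Suppose that $k$ has characteristic $p$. Let $R=k[z_1,\dots,z_n]$, $\fm=(z_1,\dots,z_n)$ and $B_q=R/\fm^{[q]}$. For $0\neq g\in\fm$, let $X_g$ be the germ at the origin of the hypersurface $uv=g$. It has dimension $n+1$, and we write $s(g)$ for its $F$-signature. Put
\[ r_q(g,j):=\dim_k g^jB_q,\qquad \sigma_q(g):=\frac{1}{q^{n+1}}\Big(q^n+2\sum_{j=1}^{q-1}r_q(g,j)\Big). \]
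These numbers do not change under extension of $k$. The following formula is known (see \cite[Proposition 2.1]{TY26}), and we recall its proof.

\begin{lem}\label{lem:formula}
We have $|s(g)-\sigma_q(g)|\leq1/q$ for every $q$.
\end{lem}

\begin{proof}
By the Fedder-type formula for splitting numbers \cite{BST12}, the number $a_e$ for $X_g$ is the rank of $w=(uv-g)^{q-1}$ on $B_q[u,v]/(u^q,v^q)$, where $q=p^e$. Decompose $B_q$ into Jordan blocks $k[g]/(g^\lambda)$, and note that $\lambda\leq q$. On such a block, $w=\sum_{i<\lambda}g^i(uv)^{q-1-i}$ and $gw=uvw$. Hence the image of $w$ is spanned by the elements $u^av^bw$. These vanish unless $a,b<\lambda$, and the remaining ones are independent, as their coefficients of $g^{\lambda-1}$ show. So the block contributes
\[ \lambda^2=\lambda+2\sum_{j\geq1}\max\{\lambda-j,0\}, \]
and therefore $a_e=q^{n+1}\sigma_q(g)$.

By flatness of Frobenius, $\psi(j/q):=r_q(g,j)/q^n$ is a well-defined non-increasing function on $[0,1]\cap\ZZ[1/p]$, with $\psi(0)=1$ and $\psi(1)=0$. The number $\sigma_q(g)/2$ is the average of its upper and lower Riemann sums of mesh $1/q$, and these sums differ by $1/q$. Thus $s(g)=2\int_0^1\psi$, and the bound follows.
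\end{proof}

In particular, $s(g)$ is unchanged if we regard $g$ as a polynomial in more variables.

\begin{lem}\label{lem:blocks}
Let $\delta=\deg g$. The differences $r_q(g,j)-r_q(g,j+1)$ are non-increasing in $j\geq0$, and are at most $\delta q^{n-1}$. Moreover, $s(g)\geq1/\delta$.
\end{lem}

\begin{proof}
The difference counts the Jordan blocks of size greater than $j$, so it is non-increasing. For $j=0$ it equals $\dim_kB_q/gB_q$. This quotient is spanned by the monomials of $B_q$ that are not divisible by the leading monomial of $g$, and there are at most $\delta q^{n-1}$ of them. It follows that $\psi(t)\geq1-\delta t$, which gives the last claim.
\end{proof}

For $q=p$ we abbreviate
\[ b(g,j):=r_p(g,j)-r_p(g,j+1). \]
Thus $b(g,0)$ is the dimension of the kernel of $g$ on $B_p$.

\subsection{Reduction modulo $p$}\label{subsec:reduction}
Let $g\in\CC[z_1,\dots,z_n]$ be a non-zero polynomial vanishing at the origin. Choose a finitely generated $\ZZ$-algebra $A\subset\CC$ containing the coefficients of $g$ and the inverse of one of them. For a point $\xi\in\Spec A$ of characteristic $p$, let $g_\xi$ denote the corresponding reduction. All $X_{g_\xi}$ have positive $F$-signature by Lemma \ref{lem:blocks}, so the complex hypersurface $X_g$ is klt by \cite{AL03,HW02}.

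Each rank $r_q(g_\xi,j)$ is lower semicontinuous in $\xi$. By Lemma \ref{lem:formula}, $s(g_\xi)$ cannot increase under specialization, and its value at any point is the supremum of its values at the closed points in the closure of that point. Consequently,
\begin{equation}\label{eqn:generic}
s_p(X_g)=\max\{s(g_\xi)\mid \xi\text{ is a generic point of }\Spec A/pA\}.
\end{equation}
A given dense open subset of $\Spec A$ contains all these generic points once $p\gg0$. Moreover, for an inclusion $A\subset A'$ of two such algebras, the image of $\Spec A'$ contains a dense open subset of $\Spec A$. So any two choices of $A$ give the same value of $s_p(X_g)$ for $p\gg0$.

\subsection{Ten points on a nodal cubic}\label{subsec:surfaces}
The facts in this subsection belong to the standard theory of anticanonical rational surfaces; see \cite{Har97}. The map $t\mapsto(t:t^2:1-t^3)$ identifies $\GG_m$ with the smooth locus of a nodal plane cubic, and three points form a line section exactly when their product is $1$.

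Let $\tau=(\tau_1,\dots,\tau_{10})\in(k^*)^{10}$ have distinct entries, and let $S_\tau$ be the blow-up of $\PP^2$ at the corresponding points. Write $H,E_1,\dots,E_{10}$ for the usual basis of $\Pic S_\tau$, and $D$ for the strict transform of the cubic. Then $D\sim-K_{S_\tau}$ and $D^2=-1$. For a class $\alpha\in D^\perp$, set
\[ \mu(\alpha):=(\alpha\cdot E_1,\dots,\alpha\cdot E_{10})\in\ZZ^{10}. \]
The map $\mu$ is injective on $D^\perp$. Since $\Pic^0D\cong k^*$, the line bundle $\cO(\alpha)|_D$ is trivial if and only if $\tau^{\mu(\alpha)}=1$.

\begin{lem}\label{lem:ample}
Suppose that the $\tau_i$ are multiplicatively independent. Let $P\in D^\perp$ satisfy $P^2=2$ and $P\cdot H>0$. Then $aP-D$ is ample for every integer $a\geq2$.
\end{lem}

\begin{proof}
Let $L=aP-D$. We have $L^2=2a^2-1>0$ and $L\cdot P>0$, so $L$, $P$ and $H$ lie in the same component of the positive cone. By the Hodge index theorem, $L$ is positive on every irreducible curve of non-negative self-intersection. Also $L\cdot D=1$.

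Let $\Gamma\neq D$ be an irreducible curve with $\Gamma^2<0$. By adjunction, $(\Gamma^2,D\cdot\Gamma)$ is either $(-2,0)$ or $(-1,1)$. In the first case $\Gamma$ is disjoint from $D$, so $\tau^{\mu(\Gamma)}=1$, contrary to our assumption. In the second case $(\Gamma+D)^2=0$, and the Hodge index theorem gives $P\cdot\Gamma=P\cdot(\Gamma+D)\geq1$. Hence $L\cdot\Gamma\geq a-1>0$. We conclude by the Nakai--Moishezon criterion.
\end{proof}

\begin{lem}\label{lem:root}
Let $\rho\in D^\perp$ satisfy $\rho^2=-2$ and $\rho\cdot H>0$. If $\tau^{\mu(\rho)}=1$, then $\rho$ is effective on $S_\tau$.
\end{lem}

\begin{proof}
We have an exact sequence $0\to\cO(\rho-D)\to\cO(\rho)\to\cO_D\to0$. By Serre duality and $\rho\cdot H>0$, both $H^2(\rho-D)$ and $H^2(\rho)$ vanish. So $H^1(\rho)$ surjects onto $H^1(\cO_D)\neq0$. Since $\chi(\rho)=0$, we get $h^0(\rho)=h^1(\rho)\geq1$.
\end{proof}

\section{Estimates that are uniform in the characteristic}\label{sec:uniform}

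In this section, we compare the $F$-signatures of $X_g$ for different polynomials $g$. By Lemma \ref{lem:formula}, it is enough to work in $B_p$ when $p$ is large.

\subsection{A lower bound for the drop}
Our first goal is to pass from the kernel of $g$ to the ranks of its powers.

\begin{Pn}\label{Pn:lower}
Given $\delta\geq2$ and $\kappa>0$, the following holds for all sufficiently large $p$. Let $g$ and $g'$ be non-zero forms of degree $\delta$ in $n$ variables over algebraically closed fields of characteristic $p$. Assume that $g$ is irreducible, that $r_p(g,j)\leq r_p(g',j)$ for all $j$, and that
\[ b(g,0)\geq b(g',0)+\kappa p^{n-1}. \]
Then $s(g')-s(g)\geq\kappa^3/(3\delta^4)$.
\end{Pn}

The proposition rests on a bound for the number of Jordan blocks of each size less than $p$. Its proof uses a partial derivative of $g$, in analogy with the role of the Jacobian ideal for jumping numbers in \cite{ELSV04}.

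\begin{lem}\label{lem:jacobian}
Let $g\in R$ be an irreducible form of degree $\delta\geq2$. For $1\leq j\leq p-1$, we have
\[ b(g,j-1)-b(g,j)\leq\delta^2p^{n-2}. \]
\end{lem}

\begin{proof}
Put $J_j=(\fm^{[p]}:g^j)+(g)$. Multiplication by $g^j$ identifies $R/J_j$ with $g^jB_p/g^{j+1}B_p$, so the difference in question is $\ell(J_j/J_{j-1})$.

Since $g$ is not a $p$-th power, some partial derivative $\partial g$ is non-zero. Suppose that $g^jh\in\fm^{[p]}$. As $\partial$ preserves $\fm^{[p]}$, we obtain
\[ g^{j-1}\,(jh\,\partial g+g\,\partial h)\in\fm^{[p]}. \]
Since $j$ is a unit, this shows that $\partial g\cdot J_j\subset J_{j-1}$. Thus $J_j/J_{j-1}$ lies in the kernel of $\partial g$ on the finite length module $R/J_{j-1}$. The kernel and the cokernel have the same length, and so
\[ \ell(J_j/J_{j-1})\leq\ell\big(R/(J_{j-1},\partial g)\big)\leq\ell\big(R/(\fm^{[p]},g,\partial g)\big). \]
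The forms $g$ and $\partial g$ are coprime. After a linear change of coordinates, which preserves $\fm^{[p]}$, the sequence $g,\partial g,z_3^p,\dots,z_n^p$ is regular. Its colength is $\delta(\delta-1)p^{n-2}$, which bounds the right-hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pn:lower}]
By Lemma \ref{lem:blocks}, we have $\kappa\leq\delta$. So $j_0:=\lfloor\kappa p/\delta^2\rfloor$ is less than $p$. For $i<p$, Lemmas \ref{lem:blocks} and \ref{lem:jacobian} give
\[ b(g,i)-b(g',i)\geq b(g,0)-i\delta^2p^{n-2}-b(g',0)\geq\kappa p^{n-1}-i\delta^2p^{n-2}. \]
Summing over $0\leq i<j$, we find that
\[ r_p(g',j)-r_p(g,j)\geq\tfrac12\,j\kappa p^{n-1}\qquad\text{for }j\leq j_0. \]
For larger $j$ the left-hand side is non-negative. Therefore, by Lemma \ref{lem:formula},
\[ s(g')-s(g)\geq\frac{\kappa j_0(j_0+1)}{2p^2}-\frac2p. \]
The right-hand side tends to $\kappa^3/(2\delta^4)$ as $p\to\infty$.
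\end{proof}

\subsection{An upper bound for the drop}
Next we show that, in a family, the drop at a point is controlled by the multiplicity of a single polynomial on the parameter space.

\begin{Pn}\label{Pn:upper}
Let $0\neq g\in\FF_p[t_1,\dots,t_r][z_1,\dots,z_n]$ vanish at $z=0$. Suppose that $g$ has degree at most $\delta$ in $z$ and at most $w\geq1$ in $t$. Let $\eta$ be the generic point of $\mathbb{A}^r_{\FF_p}$, and put $\Lambda=wp^{n+2}/2$. Then there is a non-zero $\Phi\in\FF_p[t]$ of degree at most $\Lambda$ such that
\[ \big(\sigma_p(g_\eta)-\sigma_p(g_\tau)\big)^2\leq4w\delta\cdot\frac{\mult_\tau\Phi}{\Lambda} \]
for every algebraically closed field $k\supset\FF_p$ and every $\tau\in k^r$ with $g_\tau\neq0$.
\end{Pn}

\begin{proof}
For $1\leq j\leq p-1$, consider the matrix of $g^j$ in the monomial basis of $B_p$. Its entries lie in $\FF_p[t]$ and have degree at most $wj$. Let $\Phi_j$ be a non-zero minor of size $r_p(g_\eta,j)$, with $\Phi_j=1$ if this size is zero. Set $\Phi=\prod_j\Phi_j$. Then $\deg\Phi\leq\sum_jwjp^n\leq\Lambda$.

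Fix $\tau$, and let $\fn\subset k[t]$ be its maximal ideal. Put $\Delta_j=r_p(g_\eta,j)-r_p(g_\tau,j)\geq0$. Choose a $k$-basis of $B_p$ adapted to the filtration by the ideals $g_\tau^iB_p$, and say that a basis vector has level $i$ if it lies in $g_\tau^iB_p$ but not in $g_\tau^{i+1}B_p$. By Lemma \ref{lem:blocks}, each level contains at most $\delta p^{n-1}$ basis vectors. Since $g\equiv g_\tau$ modulo $\fn$, the binomial theorem gives
\[ g^jB_p[t]\subset\sum_{i=0}^j\fn^{\,j-i}g_\tau^iB_p[t]. \]
Hence, in the matrix of $g^j$ in the new basis, a row of level $i<j$ has all its entries in $\fn^{j-i}$.

Exactly $r_p(g_\tau,j)$ rows have level at least $j$. So a minor of size $r_p(g_\eta,j)$ uses at least $\Delta_j$ rows of level less than $j$. If we list these in order of decreasing level, then the $a$-th one vanishes at $\tau$ to order at least $a/(\delta p^{n-1})$. The ideal generated by the minors of a given size does not depend on the basis, and so
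\[ \mult_\tau\Phi_j\geq\frac{\Delta_j^2}{2\delta p^{n-1}}. \]
Let $\varepsilon=\sigma_p(g_\eta)-\sigma_p(g_\tau)$, so that $\sum_j\Delta_j=\varepsilon p^{n+1}/2$. By the Cauchy--Schwarz inequality,
\[ \mult_\tau\Phi\geq\frac{\big(\sum_j\Delta_j\big)^2}{2\delta p^{n}}=\frac{\varepsilon^2p^{n+2}}{8\delta}=\frac{\varepsilon^2\Lambda}{4w\delta}.\qedhere \]
\end{proof}

\subsection{Approximation by isolated singularities}

\begin{lem}\label{lem:isolated}
Let $g\in\CC[z_1,\dots,z_n]$ be non-zero of order at least two at the origin, and let $\varepsilon>0$. Then there is $h\in\QQ[z_1,\dots,z_n]$ such that $X_{g+h}$ is an isolated singularity and $|s_p(X_{g+h})-s_p(X_g)|\leq\varepsilon$ for all $p\gg0$.
\end{lem}

\begin{proof}
Fix an integer $K>\max\{\deg g,\,2n/\varepsilon\}$. The linear system spanned by $g$ and the monomials of degree $K$ has the origin as its only base point in $\mathbb{A}^n$. By Bertini's theorem, for a general form $h$ of degree $K$ with rational coefficients, the hypersurface $g+h=0$ is smooth away from the origin. The same is then true of $uv=g+h$.

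Now consider any reduction of $g$ and $h$ to characteristic $p$, and let $i=\lceil np/K\rceil$. Then $h^i=0$ in $B_p$, so $(g+h)^jB_p\subset g^{j-i}B_p$ for $j\geq i$. Summing over $j$ gives $\sigma_p(g+h)\leq\sigma_p(g)+2i/p$. The same argument applies with $g$ and $g+h$ exchanged. By Lemma \ref{lem:formula}, we get $|s(g+h)-s(g)|\leq2n/K+4/p$, which is at most $\varepsilon$ for $p\gg0$.
\end{proof}

\section{A family with infinitely many jumps}\label{sec:family}

In this section, we construct the family of Theorem C. We keep the notation of Subsection \ref{subsec:surfaces}.

\subsection{Jumps of the volume}
Define classes $\rho_N\in D^\perp$ by
\[ \rho_0=E_2-E_1,\qquad \rho_1=6H-3E_1-E_3-2(E_4+\dots+E_{10}),\qquad \rho_{N+1}=3\rho_N-\rho_{N-1}. \]
By induction, $\rho_N^2=-2$ and $\rho_N\cdot\rho_{N+1}=-3$. Let $f_0=0$, $f_1=1$ and $f_{N+1}=3f_N-f_{N-1}$. Then $\rho_N\cdot H=6f_N$ and $f_{N+1}>2f_N$. The classes $P_N:=\rho_{N+1}-\rho_N$ satisfy
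\begin{equation}\label{eqn:numbers}
P_N^2=2,\qquad P_N\cdot H>0,\qquad P_N\cdot\rho_N=-1.
\end{equation}
Set $A_1=2P_0-D$ and $A_2=6P_1-D$. Since $P_N=f_NP_1-f_{N-1}P_0$, for $N\geq2$ we have
\begin{equation}\label{eqn:MN}
M_N:=f_NA_2-3f_{N-1}A_1=6P_N+f_{N-2}D.
\end{equation}

\begin{Not}\label{not:tori}
Let $\mu_N\in\ZZ^{10}$ be the primitive vector on the ray through $\mu(\rho_N)$, and write $\mu_N=\mu_N^+-\mu_N^-$ for its positive and negative parts. Let $V_N\subset\GG_{m,\ZZ}^{10}$ be the subtorus $t^{\mu_N}=1$. Over any field, its closure in $\mathbb{A}^{10}$ is defined by the irreducible polynomial $t^{\mu_N^+}-t^{\mu_N^-}$, whose degree we denote by $\deg V_N$. No two of the $\rho_N$ are proportional, so the $V_N$ are distinct and $\deg V_N\to\infty$.

For $p$ a prime or zero, $\eta_p$ and $\eta_{N,p}$ denote the generic points of the fibers of $\GG_{m,\ZZ}^{10}$ and $V_N$ in characteristic $p$.
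\end{Not}

\begin{Pn}\label{Pn:volume}
Fix $N\geq2$.
\begin{enumerate}
\item If $\tau\in V_N(k)$ has distinct entries, then $h^0(S_\tau,mM_N)\geq45m^2$ for all $m\geq1$.
\item There is $m_0$ such that $h^0(S_{\eta_p},mM_N)\leq36m^2+2$ for all $m\geq m_0$ and all $p\gg0$. The lower bound on $p$ does not depend on $m$.
\end{enumerate}
\end{Pn}

\begin{proof}
(1) By Lemma \ref{lem:root}, $\rho_N$ is effective. So by \eqref{eqn:MN} it suffices to count sections of $mQ$, where $Q=6P_N-3\rho_N$. From \eqref{eqn:numbers} we get $Q^2=90$. Also $Q\cdot D=0$ and $Q\cdot H=18(2f_{N+1}-3f_N)>0$. Thus $h^2(mQ)=0$, and Riemann--Roch gives $h^0(mQ)\geq45m^2+1$.

(2) For $i>0$, the class $6mP_N+iD$ has negative degree on $D$. Removing $D$ repeatedly, we get $h^0(mM_N)=h^0(6mP_N)$.

By Lemma \ref{lem:ample}, $L=2P_N-D$ is ample on $S_{\eta_0}$. It is therefore relatively ample over a dense open subset of $\GG_{m,\ZZ}^{10}$, and this subset contains $\eta_p$ for $p\gg0$. By relative Serre vanishing and base change, there is a bound independent of $p$ above which every integer $a$ satisfies
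\[ h^0(S_{\eta_p},aL)=\chi(aL)=1+\frac{7a^2+a}{2}. \]
The class $2aP_N-iD$ has degree $i$ on the integral curve $D$ of arithmetic genus one. For $i\geq0$, its restriction to $D$ has at most $\max\{i,1\}$ independent sections. Hence
\[ h^0(2aP_N)\leq h^0(aL)+1+\frac{a(a-1)}2=4a^2+2. \]
Now take $a=3m$.
\end{proof}

\subsection{Projection to $\PP^1\times\PP^2$}
Let $S$ be the blow-up at the generic ten-tuple, viewed as a surface over $\QQ(t_1,\dots,t_{10})$. By Lemma \ref{lem:ample}, we may fix an integer $c\geq1$ such that $cA_1$ and $cA_2$ are very ample on $S$. Choose general sections $y_0,y_1,y_2$ of $cA_2$, and then general sections $x_0,x_1$ of $cA_1$. The $y_i$ define a finite morphism $S\to\PP^2$. The curves $x_0=0$ and $x_1=0$ meet transversally, and $x_1/x_0$ separates the points of a general fiber of $S\to\PP^2$.

Let $S'\to S$ be the blow-up of the points $x_0=x_1=0$, with exceptional divisor $G$. We obtain a birational morphism
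\[ \nu\colon S'\to Z\subset\PP^1\times\PP^2 \]
onto a geometrically integral surface $Z$. It is finite, because the components of $G$ map isomorphically to $\PP^1$. After clearing denominators, $Z$ is defined by a polynomial
\[ g\in\ZZ[t_1,\dots,t_{10}][x_0,x_1,y_0,y_1,y_2] \]
that is bihomogeneous of some bidegree $(d_1,d_2)$ in $(x,y)$. Since $Z$ surjects onto both factors, $d_1,d_2\geq1$. We set $\delta=d_1+d_2$, and let $w\geq1$ bound the degree of $g$ in $t$.

Spread out this construction over a dense open subset $T\subset\GG_{m,\ZZ}^{10}$, so that at every geometric point $\tau$ of $T$ the following hold:
\begin{itemize}
\item the entries of $\tau$ are distinct and $g_\tau$ is irreducible;
\item $S'_\tau$ is the blow-up of $S_\tau$ at finitely many reduced points;
\item $\nu_\tau\colon S'_\tau\to Z_\tau$ is finite and birational.
\end{itemize}
The $V_N$ are distinct prime divisors, so there is $N_0\geq2$ such that $\eta_{N,0}\in T$ for all $N\geq N_0$. For each such $N$, the points $\eta_p$ and $\eta_{N,p}$ lie in $T$ for $p\gg0$.

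Let $X_\infty$ and $X_N$ be the singularities $X_{g_\tau}$, where $\tau$ is a complex point lying over $\eta_0$ and $\eta_{N,0}$ respectively. They have dimension six. By \eqref{eqn:generic},
\begin{equation}\label{eqn:sp}
s_p(X_\infty)=s(g_{\eta_p}),\qquad s_p(X_N)=s(g_{\eta_{N,p}})\qquad\text{for }p\gg0.
\end{equation}

\begin{thm}\label{thm:family}
For each $N\geq N_0$, there is $c_N>0$ such that
\[ c_N\leq s_p(X_\infty)-s_p(X_N)\leq3\sqrt{\frac{w\delta}{\deg V_N}}\qquad\text{for all }p\gg0. \]
\end{thm}

We need two lemmas. For a point $\tau$ of $T$, write $h_\tau(a,b):=h^0(Z_\tau,\cO(-a,b))$. Since $Z$ is flat over $T$, this is an upper semicontinuous function of $\tau$.

\begin{lem}\label{lem:kernel}
Let $\tau$ be a point of $T$ of characteristic $p$. If $1\leq a\leq p-d_1$ and $0\leq b\leq p-1$, then the kernel of $g_\tau$ on the piece of $B_p=k[x,y]/\fm^{[p]}$ of bidegree $(2p-a-d_1,\,b-d_2)$ has dimension $h_\tau(a,b)$.
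\end{lem}

\begin{proof}
The line bundle $\cO(-a,b)$ has no sections on $\PP^1\times\PP^2$. By the K\"unneth formula, $H^0(Z_\tau,\cO(-a,b))$ is therefore the kernel of
\[ g_\tau\colon H^1(\PP^1,\cO(-a-d_1))\otimes k[y]_{b-d_2}\longrightarrow H^1(\PP^1,\cO(-a))\otimes k[y]_b. \]
The space $H^1(\PP^1,\cO(-j))$ has as a basis the monomials of degree $-j$ in which both exponents are negative. For $j\leq p$, multiplication by $(x_0x_1)^p$ identifies it with the piece of $k[x]/(x_0^p,x_1^p)$ of degree $2p-j$, compatibly with the action of $k[x]$. In degrees less than $p$, the ring $k[y]$ agrees with $k[y]/(y_0^p,y_1^p,y_2^p)$. So the displayed map is a graded piece of multiplication by $g_\tau$ on $B_p$.
\end{proof}

\begin{lem}\label{lem:jump}
For each $N\geq N_0$, there is $\kappa>0$ such that
\[ b(g_{\eta_{N,p}},0)\geq b(g_{\eta_p},0)+\kappa p^4\qquad\text{for all }p\gg0. \]
\end{lem}

\begin{proof}
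Put $\gamma=3f_{N-1}$, $\beta=f_N\leq\gamma$ and $\theta=1/(d_2(\beta+1))$. We consider integers $m\geq1$ and $0\leq i\leq\theta m$. By \eqref{eqn:MN}, the pullback of $\cO(-\gamma m,\beta m)$ to $S'_\tau$ is $cmM_N+\gamma mG$. Since $G$ is effective and exceptional,
\begin{equation}\label{eqn:pullback}
h^0\big(S'_\tau,\nu_\tau^*\cO(-\gamma m,\beta m)\big)=h^0(S_\tau,cmM_N).
\end{equation}

First let $\tau=\eta_p$. As $Z_\tau$ is integral, both pullback along $\nu_\tau$ and multiplication by a general linear form in $x$ are injective on sections. Proposition \ref{Pn:volume}(2) then gives, for $m\geq m_0$ and $p\gg0$,
\begin{equation}\label{eqn:general}
h_{\eta_p}(\gamma m+i,\beta m)\leq h_{\eta_p}(\gamma m,\beta m)\leq36c^2m^2+2.
\end{equation}

Next let $\tau=\eta_{N,0}$, which has characteristic zero. The cokernel $\cQ$ of $\cO_{Z_\tau}\to\nu_{\tau*}\cO_{S'_\tau}$ has support of dimension at most one, so $h^0(\cQ(-\gamma m,\beta m))=O(m)$. By \eqref{eqn:pullback} and Proposition \ref{Pn:volume}(1), after increasing $m_0$ we have $h_\tau(\gamma m,\beta m)\geq44c^2m^2$ for $m\geq m_0$. A general fiber $\Gamma$ of $Z_\tau\to\PP^1$ is a plane curve of degree $d_2$, and the sequence
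\[ 0\to\cO_{Z_\tau}(-a-1,b)\to\cO_{Z_\tau}(-a,b)\to\cO_\Gamma(b)\to0 \]
shows that $h_\tau(a+1,b)\geq h_\tau(a,b)-d_2(b+1)$ for $b\geq0$. Our choice of $\theta$ ensures that $i\,d_2(\beta m+1)\leq m^2$. Since $\eta_{N,p}$ is a specialization of $\eta_{N,0}$, we conclude that
\begin{equation}\label{eqn:special}
h_{\eta_{N,p}}(\gamma m+i,\beta m)\geq h_{\eta_{N,0}}(\gamma m+i,\beta m)\geq44c^2m^2-m^2.
\end{equation}

The bounds \eqref{eqn:general} and \eqref{eqn:special} differ by at least $m^2$. For $p\gg0$, Lemma \ref{lem:kernel} applies to $(a,b)=(\gamma m+i,\beta m)$ whenever $m\leq p/(\gamma+2)$, and different pairs $(m,i)$ give different bidegrees. In every other bidegree, the kernel of $g$ at $\eta_{N,p}$ is at least as large as at $\eta_p$, by semicontinuity of rank. Therefore
\[ b(g_{\eta_{N,p}},0)-b(g_{\eta_p},0)\geq\sum_{m_0\leq m\leq p/(\gamma+2)}\theta m\cdot m^2\geq\frac{\theta}{5(\gamma+2)^4}\,p^4 \]
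for all $p\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
The form $g_{\eta_{N,p}}$ is irreducible and is a specialization of $g_{\eta_p}$. By Lemma \ref{lem:jump}, Proposition \ref{Pn:lower} applies to this pair with $n=5$. Together with \eqref{eqn:sp}, it gives the lower bound with $c_N=\kappa^3/(3\delta^4)$.

For the upper bound, let $\Phi$ and $\Lambda$ be given by Proposition \ref{Pn:upper} for the reduction of $g$ modulo $p$. Write
\begin{equation}\label{eqn:factor}
\Phi=(t^{\mu_N^+}-t^{\mu_N^-})^{a}\,\Psi,
\end{equation}
where $\Psi$ does not vanish identically on $V_N$ modulo $p$. Comparing degrees, we get $a\leq\Lambda/\deg V_N$. As $V_N$ is smooth, the multiplicity of $\Phi$ at a geometric point over $\eta_{N,p}$ is $a$. So Proposition \ref{Pn:upper} and Lemma \ref{lem:formula} give
\[ s(g_{\eta_p})-s(g_{\eta_{N,p}})\leq2\sqrt{\frac{w\delta}{\deg V_N}}+\frac2p, \]
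and the theorem follows.
\end{proof}

\section{Application to the ascending chain condition}\label{sec:chains}

We now extract ascending chains from the family of Section \ref{sec:family}. We write $\omega_N:=\sqrt{w\delta/\deg V_N}$, and recall that $\omega_N\to0$.

\begin{thm}\label{thm:chain}
For every $d\geq6$, there are $d$-dimensional isolated klt hypersurface singularities $Y_i$ over $\CC$ and constants $\varepsilon_i>0$ such that, for each $i\geq1$, we have $s_p(Y_i)+\varepsilon_i\leq s_p(Y_{i+1})$ for all $p\gg0$.
\end{thm}

\begin{proof}
Choose $N_0\leq N_1<N_2<\cdots$ with $3\omega_{N_{i+1}}\leq c_{N_i}/2$, and set $\varepsilon_i=c_{N_i}/6$. By Theorem \ref{thm:family}, we have $\varepsilon_{i+1}\leq\varepsilon_i$ and
\[ s_p(X_{N_{i+1}})-s_p(X_{N_i})\geq c_{N_i}-3\omega_{N_{i+1}}\geq3\varepsilon_i\qquad\text{for }p\gg0. \]
Regard the form defining $X_{N_i}$ as a polynomial in $d-1$ variables, which does not change $s_p$. Lemma \ref{lem:isolated} provides an isolated singularity $Y_i$ of dimension $d$ with $|s_p(Y_i)-s_p(X_{N_i})|\leq\varepsilon_i$ for $p\gg0$. It is klt by Subsection \ref{subsec:reduction}. Finally,
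\[ s_p(Y_{i+1})-s_p(Y_i)\geq3\varepsilon_i-\varepsilon_i-\varepsilon_{i+1}\geq\varepsilon_i\qquad\text{for }p\gg0.\qedhere \]
\end{proof}

To find examples over $\QQ$, we use the Schwartz--Zippel lemma with multiplicities \cite{DKSS13}. It states that if $\Theta$ is a non-zero polynomial in $r$ variables over a field and $I$ is a finite subset of that field, then
\begin{equation}\label{eqn:SZ}
\sum_{\xi\in I^r}\mult_\xi\Theta\leq|I|^{r-1}\deg\Theta.
\end{equation}

\begin{thm}\label{thm:rational}
For every $d\geq6$, there are $d$-dimensional isolated klt hypersurface singularities $Y'_i$, defined by polynomials with integer coefficients, such that $s^+(Y'_i)$ is strictly increasing in $i$.
\end{thm}

\begin{proof}
Fix $N\geq N_0$. We claim that there is a rational point $\tau$ of $V_N\cap T$ with
\begin{equation}\label{eqn:claim}
c_N\leq s^+(X_\infty)-s^+(X_{g_\tau})\leq3\omega_N.
\end{equation}
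The left inequality holds for every such point. Indeed, for $p\gg0$ the reduction of $\tau$ is a specialization of $\eta_{N,p}$, so $s_p(X_{g_\tau})\leq s_p(X_N)\leq s_p(X_\infty)-c_N$.

For the right inequality, fix an isomorphism of tori $\varphi\colon\GG_{m,\ZZ}^9\to V_N$. There is an integer $K\geq1$ such that, for every polynomial $\Psi$ in $t$, the Laurent polynomial $\Psi\circ\varphi$ is a Laurent monomial times a polynomial of degree at most $K\deg\Psi$. Let $I=\{1,\dots,K\deg V_N\}$. Choose $\xi_0\in\ZZ^9$ general enough that the finite set $\Xi=\xi_0+I^9$ consists of rational points of $\varphi^{-1}(T)$. For $p\gg0$, these points reduce to distinct points of $\varphi^{-1}(T)$.

For such a prime, let $\Phi$, $\Psi$, $\Lambda$ and $a$ be as in \eqref{eqn:factor}. Then $\Psi\circ\varphi\neq0$, so by \eqref{eqn:SZ} it has multiplicity at most $K\Lambda/|I|=\Lambda/\deg V_N$ at the reduction of some $\xi_p\in\Xi$. Multiplicity does not decrease under restriction, and hence
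\[ \mult_{\varphi(\xi_p)}\Phi\leq a+\frac{\Lambda}{\deg V_N}\leq\frac{2\Lambda}{\deg V_N}. \]
By Proposition \ref{Pn:upper} and Lemma \ref{lem:formula},
\[ s_p(X_\infty)-s_p(X_{g_{\varphi(\xi_p)}})\leq\sqrt8\,\omega_N+\frac2p. \]
Now take a sequence of primes along which $s_p(X_\infty)$ converges to $s^+(X_\infty)$. Since $\Xi$ is finite, $\xi_p$ takes one value $\xi$ for infinitely many of them. The point $\tau=\varphi(\xi)$ satisfies \eqref{eqn:claim}.

Letting $N\to\infty$, we obtain forms with rational coefficients for which $s^+$ tends to $s^+(X_\infty)$ from strictly below. A subsequence of these values is strictly increasing. Regard the forms as polynomials in $d-1$ variables, and apply Lemma \ref{lem:isolated} with errors small enough to preserve the strict inequalities. The resulting equations have rational coefficients, and clearing denominators affects only finitely many primes for each of them.
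\end{proof}

\begin{rem}
The local volume is a constructible function in a $\QQ$-Gorenstein family of klt singularities \cite{Xu20}. So, for suitable choices of the very general points, all but finitely many $X_N$ have the same local volume as $X_\infty$. By Theorem \ref{thm:family}, both $s^-$ and $s^+$ take infinitely many values on these singularities. In particular, neither function is constructible.
\end{rem}

\begin{rem}
The Hilbert--Kunz multiplicity of $X_g$ in characteristic $p$ equals $2-s(g)$; see \cite[Proposition 2.1]{TY26}. Hence the singularities $Y_i$ also give infinite descending chains for the lower and upper limits, as $p\to\infty$, of the Hilbert--Kunz multiplicities of general reductions.
\end{rem}

\end{document}
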